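\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\cX{\mathcal{X}}
\def\pr{\mathrm{Pr}}
\def\mgt{M^{\mathrm{GT}}}
\def\tE{\widetilde{E}}
\def\tpr{\widetilde{\mathrm{Pr}}}
\def\tq{\tilde{q}}

\begin{document}
\title{Short Proofs for the Minimax Rate and the Concentration of Missing $g$-mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order-$\alpha$ missing mass of a sample is the sum of the $\alpha$-th powers of the probabilities of the letters that it does not contain. Chandra and Thangaraj proved that, for every positive integer $\alpha$, its minimax squared-error risk from $n$ samples has order $1/n^{2\alpha-1}$. We give a short, elementary proof of this theorem, with explicit constants valid for every $n>2\alpha$. The upper bound comes from completing a square. The lower bound uses two distributions on $2n+1$ letters and the Cauchy-Schwarz inequality, in place of a Dirichlet prior and the asymptotics of its posterior variance. We also give a self-contained proof of their concentration theorem for the missing $g$-mass, which needs no numerical optimization and closes a gap in the original argument for the left tail.
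\end{abstract}

\textbf{Index terms-} Missing mass, Good-Turing estimator, minimax risk, two-point method, concentration, sub-Gaussian and sub-Gamma tails.

\section{Introduction}
Consider $n$ independent draws $X^n=(X_1,\ldots,X_n)$ from a distribution $P$ on a countable alphabet $\cX$, and write $p_x\triangleq P(x)$. The count of a letter $x$ is $N_x\triangleq\sum_{i=1}^n I(X_i=x)$, where $I(\cdot)$ is the indicator of an event. The number of letters with count $l$ is denoted $\phi_l$.

\subsection{Missing mass and missing $g$-mass}
The total probability of the letters with count zero is the missing mass, and its best-known estimator is the Good-Turing estimator $\phi_1/n$ \cite{Good}. To study how this mass is shared among the unseen letters, Chandra and Thangaraj \cite{CT} introduced the missing $g$-mass
\begin{equation}
M_{0,g}(X^n,P)\triangleq\sum_{x}g(p_x)\,I(N_x=0),
\end{equation}
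where $g$ is a nonnegative function. Here and below, sums over letters range over the support of $P$. The choice $g(p)=p^\alpha$ gives the order-$\alpha$ missing mass $M_{0,\alpha}$.

\subsection{Minimax estimation setting}
The minimax squared-error risk for $M_{0,\alpha}$ is
\begin{equation}
R^*_{n,\alpha}\triangleq\inf_{\widehat M}\ \sup_P\ E_{X^n\sim P}\Big[\big(\widehat M(X^n)-M_{0,\alpha}(X^n,P)\big)^2\Big],
\end{equation}
where $\widehat M$ ranges over all real functions on $\cX^n$. As in \cite{CT}, the support size is unrestricted, and we take $\cX=\{0,1,2,\ldots\}$. The main theorem of \cite{CT} (Theorem 1 there) says that $R^*_{n,\alpha}$ has order $1/n^{2\alpha-1}$. Our principal aim is a simpler proof of this theorem.

\subsection{Concentration}
The other theorem of \cite{CT} (Theorem 2 there) bounds the log moment generating function
\begin{equation}
L(\lambda)\triangleq\log E\big[e^{\lambda(M_{0,g}-E[M_{0,g}])}\big]
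\end{equation}
uniformly in $P$. It is logically independent of the minimax theorem, and we prove it in full as well.

Section \ref{sec:summary} states the two theorems and compares our arguments with earlier ones. The whole proof of the minimax theorem is in Section \ref{sec:minimax}. Section \ref{sec:conc} treats concentration, and Section \ref{sec:conclusion} has closing remarks. No result of the cited papers is assumed in the proofs.

\section{Summary of results}\label{sec:summary}

\subsection{Minimax estimation results for $M_{0,\alpha}$}
For $\alpha=1$, Rajaraman, Thangaraj and Suresh \cite{RTS} established the rate $1/n$. Their constants were improved by Acharya \emph{et al.} \cite{ABKS}, and Yi and You \cite{YY} have recently identified the limit of $nR^*_{n,1}$ as $0.608\ldots$. Favaro and Naulet \cite{FN} study higher orders under relative loss, where they use both priors and a two-point argument to prove impossibility results. For squared error and $\alpha\ge2$, the only earlier determination of the minimax rate that we know of is in \cite{CT}. We prove the following explicit form of it.

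\begin{theorem}\label{thm:minimax}
For all integers $\alpha\ge1$ and $n>2\alpha$,
\begin{equation}
\frac{\alpha^2}{16^{\alpha+1}}\cdot\frac{1}{n^{2\alpha-1}}\ \le\ R^*_{n,\alpha}\ \le\ \frac{2(2\alpha)^{2\alpha-1}}{n^{2\alpha-1}}.
\end{equation}
\end{theorem}

This implies \cite[Theorem 1]{CT}, which asserts such bounds with unspecified positive constants and up to lower-order terms.

For the upper bound we keep the generalized Good-Turing estimator of \cite{CT},
\begin{equation}
\mgt_{0,\alpha}\triangleq\frac{\phi_\alpha}{\binom n\alpha}.
\end{equation}
In \cite{CT}, its squared error is split into three groups of terms, each bounded by maximizing polynomials in one or two variables. We leave the contribution of a pair of letters in one piece, because it is at most a perfect square. For $\alpha=1$ this square appears in \cite{RTS}. The device of bounding an expression by recognizing it as a binomial or multinomial probability is used in both \cite{RTS} and \cite{CT}.

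The larger simplification is in the lower bound. The proof in \cite{CT} places a Dirichlet prior on order $n^2$ letters and writes the expected posterior variance in terms of Gamma functions. It then expands seven factors asymptotically, two of them to second order because their leading terms cancel. We use Le Cam's two-point method \cite{LeCam} instead, with one heavy letter and $2n$ equally likely light letters. At least $n$ light letters are missing from \emph{every} sample. So the two estimands, although random, are separated as soon as the heavy letter is seen, and no information about their means or fluctuations is needed.

Distributions of this shape come from \cite{RTS}, where $e^n$ light letters are used to reduce the case $\alpha=1$ to the estimation of a Bernoulli parameter. With that many light letters, their contribution to $M_{0,\alpha}$ is exponentially small for $\alpha\ge2$. Taking $2n$ of them, and comparing the estimands sample by sample, handles all orders together.

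\noindent\emph{Remark}: We have not optimized the constants. Our lower constant is smaller than the asymptotic one that the Dirichlet computation yields. On the other hand, our bound holds at every sample size, and on any alphabet with at least $2n+1$ letters.

\subsection{Concentration results}
\subsubsection{Prior Work}
For $g(p)=p$, McAllester and Ortiz \cite{MO} obtained the sub-Gaussian variance factor $0.5/n$ using negative association \cite{DR} and the Kearns-Saul inequality \cite{KS}. Berend and Kontorovich \cite{BK} simplified the argument and improved the left tail. Ben-Hamou, Boucheron and Ohannessian \cite{BBO} derived sub-Gamma bounds from Bennett's inequality, and \cite{CT} extends that approach to general $g$.

One step of \cite{CT} needs repair. Its left-tail bounds apply
\[
\log E[e^{tZ}]\le\mathrm{Var}(Z)(e^t-t-1)
\]
with $t<0$ to $Z=I(N_x=0)-q$, where $q=\pr(N_x=0)$. This is not valid: as $t\to-\infty$, the two sides are asymptotic to $q|t|$ and $q(1-q)|t|$, respectively. The stated theorem is nevertheless true.

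\subsubsection{Our Results}
Define
\begin{equation}
\kappa\triangleq\sup_{0<p<1}\frac{g(p)}p,\qquad
u^*_r\triangleq\sup_{0<p<1}\ g(p)^r(1-p)^n\,\frac{1-(1-p)^n}{p}.
\end{equation}
Each bound below is asserted when the constants in it are finite. We assume $\sum_xg(p_x)<\infty$, since otherwise $M_{0,g}$ is infinite for every sample.

\begin{theorem}\label{thm:conc}
\begin{enumerate}
\item For all real $\lambda$, $L(\lambda)\le\kappa^2\lambda^2/(4n)$. For $\lambda<0$, we also have $L(\lambda)\le u^*_2\lambda^2/2$.
\item Put $b_r\triangleq u^*_r/(r-1)!$, and suppose that $c>0$ satisfies $b_r\le c\,b_{r-1}$ for all $r\ge3$. Given an integer $R\ge1$, put $v\triangleq b_{R+1}/c^{R-1}$ and $a_r\triangleq b_r-c^{r-2}v$ for $2\le r\le R$. Then
\begin{equation}
L(\lambda)\le\sum_{r=2}^Ra_r\frac{\lambda^r}r+\frac v{c^2}\log\frac{e^{-c\lambda}}{1-c\lambda},\qquad0\le\lambda<1/c.\label{eq:filtered}
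\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2]{CT}, with the variance factor $0.519\,\kappa^2/n$ lowered to $0.5\,\kappa^2/n$. The new step is the treatment of the left tail, which uses the identity $\sum_xN_x=n$ under an exponentially tilted law. The other ingredients are known. Tilted laws are used in \cite{MO}, and the monotonicity in Lemma \ref{lem:tilt} is of the kind that underlies negative association \cite{DR} and size-bias couplings \cite{BGI} for urns. On the right tail we follow \cite{MO} for Part 1, and the power series calculation of \cite{BBO,CT} for Part 2. We derive the Kearns-Saul inequality from the tangent bound of Jaakkola and Jordan \cite{JJ}.

\section{Proof of Theorem \ref{thm:minimax}}\label{sec:minimax}

\subsection{Upper bound on $R^*_{n,\alpha}$}
Let $A\triangleq\binom n\alpha$ and $B\triangleq\binom n{2\alpha}$. There are $D\triangleq\binom{2\alpha}\alpha B$ ordered pairs of disjoint $\alpha$-subsets of $\{1,\ldots,n\}$, so $2B\le D\le A^2$. Write
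\[
\mgt_{0,\alpha}-M_{0,\alpha}=\sum_xY_x,\qquad Y_x\triangleq\frac{I(N_x=\alpha)}A-p_x^\alpha\,I(N_x=0).
\]
As $\sum_x|Y_x|\le n+1$, the risk equals $\sum_{x,y}E[Y_xY_y]$. For a single letter,
\begin{equation}
E[Y_x^2]=\frac{\pr(N_x=\alpha)}{A^2}+p_x^{2\alpha}(1-p_x)^n
\le\frac{\frac12\pr(N_x=\alpha)+\pr(N_x=2\alpha)}B\le\frac{E[N_x]}{2\alpha B}.\label{eq:diag}
\end{equation}
For $x\ne y$, set $w=p_x+p_y$. The multinomial formula gives
\begin{align}
E[Y_xY_y]&=(p_xp_y)^\alpha\Big[\frac D{A^2}(1-w)^{n-2\alpha}-2(1-w)^{n-\alpha}+(1-w)^n\Big]\nonumber\\
&\le(p_xp_y)^\alpha(1-w)^{n-2\alpha}\big[1-(1-w)^\alpha\big]^2\nonumber\\
&\overset{(a)}{\le}p_xp_y\,w^{2\alpha}(1-w)^{n-2\alpha}\ \overset{(b)}{\le}\ \frac{p_xp_y}B.\label{eq:cross}
\end{align}
Step $(a)$ uses $1-(1-w)^\alpha\le\alpha w$, $p_xp_y\le w^2/4$ and $\alpha^2\le4^{\alpha-1}$. Step $(b)$ says that a binomial probability is at most one. Summing \eqref{eq:diag} and \eqref{eq:cross}, and using $B\ge(n/(2\alpha))^{2\alpha}$, we obtain for every $P$
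\[
E\big[(\mgt_{0,\alpha}-M_{0,\alpha})^2\big]\le\frac1B\Big(\frac n{2\alpha}+1\Big)\le2\Big(\frac{2\alpha}n\Big)^{2\alpha-1}.
\]

\subsection{Lower bound on $R^*_{n,\alpha}$}
Let $\delta\triangleq1/\sqrt{2n}$, and define two distributions by
\[
P_\pm(0)=\frac{1\mp\delta}2,\qquad P_\pm(x)=\frac{1\pm\delta}{4n},\quad x=1,\ldots,2n.
\]
Their average $Q$ satisfies $P_+(x)P_-(x)=(1-\delta^2)Q(x)^2$ for every letter. Since $(1-\delta^2)^n\ge1-n\delta^2=1/2$, the product distributions satisfy $Q^n\le\sqrt{2P_+^nP_-^n}$ pointwise.

Let $\widehat M$ be an estimator with worst-case risk $\rho$, and write $M_\pm\triangleq M_{0,\alpha}(\,\cdot\,,P_\pm)$. For either sign, the Cauchy-Schwarz inequality gives
\begin{equation}
E_Q\big|\widehat M-M_\pm\big|\le\sqrt2\sum_{x^n}\sqrt{P_\mp^n}\cdot\sqrt{P_\pm^n}\,\big|\widehat M-M_\pm\big|\le\sqrt{2\rho}.\label{eq:CS}
\end{equation}
With probability $1/2$ under $Q$, we have $X_1=0$. In that event the letter $0$ is seen, while at least $n$ of the letters $1,\ldots,2n$ are missing. So, by the binomial theorem,
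\begin{equation}
M_+-M_-\ge n\,\frac{(1+\delta)^\alpha-(1-\delta)^\alpha}{(4n)^\alpha}\ge\frac{2n\alpha\delta}{(4n)^\alpha}.\label{eq:gap}
\end{equation}
From \eqref{eq:CS}, \eqref{eq:gap} and the triangle inequality,
\[
\frac{n\alpha\delta}{(4n)^\alpha}\le E_Q|M_+-M_-|\le2\sqrt{2\rho}.
\]
Squaring gives $\rho\ge\alpha^2/(16^{\alpha+1}n^{2\alpha-1})$, and Theorem \ref{thm:minimax} is proved.\qed

\section{Proof of Theorem \ref{thm:conc}}\label{sec:conc}
If $P$ is a point mass, then $L\equiv0$ and the claimed bounds are nonnegative. So assume that every $p_x<1$. Let $q_x\triangleq(1-p_x)^n$ and $s_x\triangleq1-q_x$. Given $\lambda$, let $\tpr$ and $\tE$ refer to the law of $X^n$ reweighted in proportion to $e^{\lambda M_{0,g}}$, and put $\tq_x\triangleq\tpr(N_x=0)$. Since $M_{0,g}$ is bounded, we may differentiate under the expectation:
\begin{equation}
L(0)=0,\qquad L'(\lambda)=\sum_xg(p_x)(\tq_x-q_x).\label{eq:derivative}
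\end{equation}
When a letter $x$ is fixed, we omit its subscript and write $t\triangleq\lambda g(p)$.

\begin{lemma}\label{lem:tilt}
For $1\le k\le n$ and $\lambda>0$,
\[
\tpr(N=k)\ge\frac{\tq}{qe^t}\,\pr(N=k).
\]
For $\lambda<0$, the reverse inequality holds.
\end{lemma}
\begin{proof}
Let $W$ be the contribution of the letters other than $x$ to $M_{0,g}$, and let $f(k)\triangleq E[e^{\lambda W}\mid N=k]$. The left side divided by the right side is $f(k)/f(0)$. Given $N=k$, the remaining $n-k$ draws are \emph{iid} from $P$ conditioned to avoid $x$. Deleting draws cannot decrease $W$. Hence $f(k)\ge f(0)$ for $\lambda>0$, and $f(k)\le f(0)$ for $\lambda<0$.
\end{proof}

\subsection{Proof of Part 1 of Theorem \ref{thm:conc}}
\subsubsection{Left tail}
Let $\lambda<0$, fix a letter, and set $z\triangleq|t|s/(np)$. With $a_+\triangleq\max(a,0)$, we have
\begin{equation}
E\big[(1-zN)_+\,I(N\ge1)\big]\le se^t.\label{eq:binomial}
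\end{equation}
Indeed, the left side is zero if $z\ge1$. If $z<1$, then $(1-zN)_+\le(1-z)^N$, so the left side is at most $(1-pz)^n-q\le e^{st}-q$. By convexity, $e^{st}\le q+se^t$, and \eqref{eq:binomial} follows.

Lemma \ref{lem:tilt} and \eqref{eq:binomial} give
\[
1-\tq-z\tE[N]=\tE\big[(1-zN)\,I(N\ge1)\big]\le\tE\big[(1-zN)_+\,I(N\ge1)\big]\le\frac{\tq s}q,
\]
which rearranges to $q-\tq\le qz\tE[N]$. Substituting in \eqref{eq:derivative} and using $\sum_xN_x=n$,
\[
-L'(\lambda)\le|\lambda|\sum_x\frac{g(p_x)^2q_xs_x}{p_x}\cdot\frac{\tE[N_x]}n\le|\lambda|\,u^*_2.
\]
Integration yields $L(\lambda)\le u^*_2\lambda^2/2$. As $u^*_2\le\kappa^2\sup_ppe^{-np}\le\kappa^2/(2n)$, we also get $L(\lambda)\le\kappa^2\lambda^2/(4n)$ for $\lambda<0$.

\subsubsection{Right tail}
Let $\lambda>0$. Summing Lemma \ref{lem:tilt} over $k$ gives $1-\tq\ge\tq s/(qe^t)$, that is,
\begin{equation}
\tq-q\le\frac{qs(e^t-1)}{s+qe^t}=\ell_q'(t),\qquad\text{where }\ \ell_q(t)\triangleq\log(s+qe^t)-qt.\label{eq:right}
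\end{equation}
Integrating \eqref{eq:derivative}, we get $L(\lambda)\le\sum_x\ell_{q_x}(\lambda g(p_x))$.

Let $\beta\triangleq\frac12\log(s/q)$, so that $\tanh\beta=1-2q$, and let $m\triangleq\log(1/q)\ge np$. Reading $(\tanh\beta)/\beta$ as $1$ at $\beta=0$, we have
\[
\ell_q(t)=\log\frac{\cosh(\beta-t/2)}{\cosh\beta}+\frac t2\tanh\beta\ \overset{(a)}{\le}\ \frac{\tanh\beta}{8\beta}\,t^2\ \overset{(b)}{\le}\ \frac{t^2}{4m}.
\]
For $(a)$, the function $h(\xi)=\log\cosh\sqrt\xi$ has the decreasing derivative $(\tanh\sqrt\xi)/(2\sqrt\xi)$, so $h((\beta-t/2)^2)-h(\beta^2)\le h'(\beta^2)(t^2/4-\beta t)$. Step $(b)$ is immediate if $m\le2$. If $m>2$, then $q<1/2$, and $(b)$ follows from $2\beta=m+\log(1-q)\ge m-2q\ge m\tanh\beta>0$. Therefore
\[
L(\lambda)\le\sum_x\frac{\lambda^2g(p_x)^2}{4np_x}\le\frac{\kappa^2\lambda^2}{4n}.
\]

\subsection{Proof of Part 2 of Theorem \ref{thm:conc}}
Let $0<\lambda<1/c$. The denominator in \eqref{eq:right} is at least one, so
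\[
L'(\lambda)\le\sum_xg(p_x)q_xs_x\big(e^{\lambda g(p_x)}-1\big)
\overset{(a)}{\le}\sum_{r\ge2}b_r\lambda^{r-1}
\overset{(b)}{\le}\sum_{r=2}^Ra_r\lambda^{r-1}+\frac{v\lambda}{1-c\lambda}.
\]
In $(a)$ we expand the exponential and use $g(p_x)^rq_xs_x\le p_xu^*_r$. In $(b)$ we use $b_r=a_r+c^{r-2}v$ for $r\le R$, and $b_r\le c^{r-R-1}b_{R+1}=c^{r-2}v$ for $r>R$. Integrating from $0$ gives \eqref{eq:filtered}, and Theorem \ref{thm:conc} is proved.\qed

\section{Conclusion and Future Directions}\label{sec:conclusion}
The two-point proof explains the exponent $2\alpha-1$. The estimand can be as large as order $n^{1-\alpha}$, and the common probability of the light letters cannot be learned to a relative accuracy better than order $n^{-1/2}$. The product of these two scales is the root mean squared error that the generalized Good-Turing estimator attains.

Our argument does not identify the sharp constant. It would be interesting to determine the limit of $n^{2\alpha-1}R^*_{n,\alpha}$ for $\alpha\ge2$, and whether $\mgt_{0,\alpha}$ attains it, as it does for $\alpha=1$ \cite{YY}.

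\end{document}
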